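# Quantum Markov limits with unbounded couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Hudson–Parthasarathy equation from Hamiltonian dynamics with unbounded, non-commuting coupling operators, arbitrarily many channels, and scattering terms that need not be small. The convergence is strong, and the reservoir correlation function need only be integrable. For a thermal reservoir we prove that the Davies master equation is valid uniformly for all times. This covers the Caldeira–Leggett model with any continuous potential of at least quadratic growth. We also find the sharp bound on the scattering term for which the theorem of Bouten, Gohm, Gough and Nurdin extends to several channels.

## 1. Introduction

Markov equations for open quantum systems are justified by deriving them as limits of Hamiltonian dynamics. The basic models, such as a nonlinear cavity or a Brownian particle, couple to the reservoir through unbounded operators. To my knowledge, the best previous results are the following.

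- **Bounded couplings.** Davies [D2] proved the weak coupling limit of the reduced dynamics. Accardi, Frigerio and Lu [AFL] obtained the Hudson–Parthasarathy equation [HP] as a weak limit. Dereziński and De Roeck [DD] proved strong convergence for finite-dimensional systems. Reese [R] allows an unbounded system Hamiltonian and general noises, with bounded couplings and exponentially decaying correlations.
- **Scattering terms.** Gough [G1, G2] treats small scattering terms, and Chebotarev [C] treats commuting coefficients; see also [W]. Bouten, Gohm, Gough and Nurdin [BGGN] prove strong convergence for one channel and bounded coefficients. They suggest an extension to a continuum of channels.
- **Unbounded couplings.** There are results for the harmonic oscillator and its small perturbations [D1, Ma, K], and for couplings that commute with the system Hamiltonian [LP]. The limit theorems of [BHS] start from equations that are already Markovian.
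- **All times.** For finite-dimensional systems, Merkli [Me] proved that the Davies approximation holds uniformly in time, with a rate; see also [DK]. Pei and Chen [PC] list time-uniform error bounds in infinite dimensions as an open problem.

This paper proves three results.

1. Theorem 1 is a strong Markov limit under a quantum linear-growth condition. It covers weak and singular coupling, any number of channels, and non-perturbative scattering. Existence, uniqueness and non-explosion for the limit equation are part of the conclusion.
2. Theorem 2 proves the Davies approximation uniformly in time for unbounded couplings to a heat bath. It applies, for example, to a particle in a quartic or double-well potential.
3. Theorem 3 settles the extension proposed in [BGGN]. It holds below an explicit threshold and fails at the threshold.

The proofs use no Dyson expansion. They combine the pull-through formula of field theory with an integral quadratic constraint, a device from control theory [MR]. Lemma 1 adapts the commutator theorem [FL], and Lemma 4 is a form of passivity of thermal states [PW]. For bounded couplings, Nathan and Rudner [NR] obtain related time-uniform control of the Born approximation.

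I do not obtain rates of convergence, nor return to equilibrium at fixed coupling.

## 2. Setting and results

All Hilbert spaces are separable, inner products are antilinear on the left, and identity factors are omitted. Constants $C$ do not depend on the coupling constant $\lambda\in(0,1]$. Put $\varepsilon=\lambda^2$.

Let $\mathfrak h$ be the system space, $\mathfrak k$ the channel space, and $\mathfrak K$ the one-particle space of the reservoir. The Fock space $\Gamma(\mathfrak K)$ has vacuum $\Omega$, number operator $N$ and exponential vectors $e(f)$. Let $\omega$ be self-adjoint on $\mathfrak K$ and let $g:\mathfrak k\to\mathfrak K$ be bounded. Define the vector of annihilation operators $b$ by $b\,e(f)=e(f)\otimes g^*f$. We study

$$H=K+\varepsilon H_0+d\Gamma(\omega)+b^*Eb+\lambda(b^*L+L^*b)\quad\text{on }\mathfrak h\otimes\Gamma(\mathfrak K)$$

at times $s=t/\varepsilon$. The case $E=0$ is the weak coupling limit. The case $K=0$ is the singular coupling limit.

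### Hypotheses

**(H1) Reservoir.** The function $\rho(r)=g^*e^{-ir\omega}g$ satisfies $\int\|\rho(r)\|dr<\infty$. Set

$$\kappa(z)=\int_0^\infty e^{izr}\rho(r)\,dr,\qquad J(z)=\kappa(z)+\kappa(z)^*\ge0 .$$

**(H2) Linear growth.** $K$ is self-adjoint with pure point spectrum. There is a self-adjoint $A\ge1$ commuting with $K$ such that, with $\mathcal V=\operatorname{Dom}A^{1/2}$:

- $L:\mathcal V\to\mathfrak h\otimes\mathfrak k$ and $L^*:\mathcal V\otimes\mathfrak k\to\mathfrak h$ are bounded and formally adjoint;
- $H_0=F(A)+H_1$, with $F$ real and continuous and $H_1$ symmetric on $\operatorname{Dom}A$;
- $E$ is bounded and self-adjoint on $\mathfrak h\otimes\mathfrak k$;
- $[A,L]A^{-1/2}$, $A^{-1/2}[A,H_1]A^{-1/2}$ and $[A,E]$ are bounded, the commutators being forms on the domain of $A$.

Bounded coefficients satisfy (H2) with $A=1$. A driven Kerr cavity with linear couplings satisfies it with $A$ equal to one plus the photon number.

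**(H3) Non-trapping.** There are $m_-\le0\le m_+$ with $m_-\le E\le m_+$, and $c_0\ge0$, $\delta>0$, such that the form

$$\mathfrak q(p,q)=\operatorname{Re}\langle p-m_-q,\,p-m_+q\rangle-2c_0\operatorname{Im}\langle p,q\rangle$$

satisfies $\mathfrak q(\alpha,-i\kappa(z)\alpha)\ge\delta\|\alpha\|^2$ for all $z\in\mathbb R$ and $\alpha\in\mathfrak k$.

Taking $c_0=0$ shows that (H3) holds if $\|E\|\sup_z\|\kappa(z)\|<1$, and in particular if $E=0$. For scalar $\rho$, it is equivalent to

$$1+ie\kappa(z)\ne0\qquad\text{for all }z\in\mathbb R,\ e\in[m_-,m_+].\tag{1}$$

To see this, write $\mathfrak q(1,-i\kappa)=q_0+c_0J$, where $q_0$ is continuous and tends to $1$ at infinity. By compactness, a suitable $c_0$ exists exactly when $q_0>0$ on $\{J=0\}$. There $i\kappa$ is real and $q_0=(1+im_-\kappa)(1+im_+\kappa)$. Where $J>0$, (1) is automatic. Thus a scalar $J$ without zeros allows every bounded $E$.

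### The limit equation

Let $P_z$ be the projection onto $\ker(K-z)$ and let $Q_n=1(A\le n)$. Fix a countable subgroup $\mathbb B\subset\mathbb R$ containing the eigenvalues of $K$. The limit noise has multiplicity space $\mathfrak m=\bigoplus_{\nu\in\mathbb B}\overline{\operatorname{Ran}J(\nu)}$. For $z\in\mathbb B$ define

$$\kappa_z=\sum_kP_k\otimes\kappa(z-k),\qquad R_z=(1+iE\kappa_z)^{-1},\qquad M_z(u\otimes\alpha)=\sum_\nu P_{z-\nu}u\otimes J(\nu)^{1/2}\alpha_\nu .$$

Here $M_z$ maps $\mathfrak h\otimes\mathfrak m$ to $\mathfrak h\otimes\mathfrak k$. The limit coefficients are

$$\mathsf S=1-i\sum_zM_z^*R_zEM_z,\qquad \mathsf L=-i\sum_kM_k^*R_kLP_k,\qquad \mathsf G=-\sum_kP_k(iH_0+L^*\kappa_kR_kL)P_k .$$

Lemma 3 shows that they are well defined, $\mathsf G$ as a form. The Hudson–Parthasarathy equation is

$$dV=\big(\mathsf G\,dt-\mathsf L^*\mathsf S\,dB+\mathsf L\,dB^*+(\mathsf S-1)\,d\Lambda\big)V,\qquad V_0=1.\tag{2}$$

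Let $\mathcal S$ consist of the families $f=(f_\nu)_{\nu\in\mathbb B}$ in $C_c^\infty(\mathbb R;\mathfrak k)$ with finitely many nonzero members. The functions $\tilde f=(J(\nu)^{1/2}f_\nu)$ are dense in $L^2(\mathbb R;\mathfrak m)$.

A *finite-energy solution* of (2) is a family of contractions $V_t$ on $\mathfrak h\otimes\Gamma(L^2(\mathbb R;\mathfrak m))$, with $V_0=1$, such that the following holds for $u\in\mathcal V$ and $f,f'\in\mathcal S$. The vector $\Psi_t=V_t\,u\otimes e(\tilde f)$ has $\|A^{1/2}\Psi_t\|$ locally bounded. The partial inner product $X(t)=\langle e(\tilde f')|\Psi_t\rangle\in\mathfrak h$ satisfies, in integrated form,

$$\frac d{dt}\langle v,X\rangle=\langle v,\mathsf GX\rangle-\langle\mathsf Lv,\mathsf S(X\otimes\tilde f)\rangle+\langle v\otimes\tilde f',\,\mathsf LX+(\mathsf S-1)(X\otimes\tilde f)\rangle\tag{3}$$

for all $v\in\bigcup_n\operatorname{Ran}Q_n$.

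Following [AFL], we compare the two Fock spaces through the wave packets

$$j_\lambda f=\lambda\sum_\nu\int e^{is(\omega-\nu)}g\,f_\nu(\varepsilon s)\,ds .$$

We shall see that $\langle j_\lambda f',j_\lambda f\rangle\to\langle\tilde f',\tilde f\rangle$. Say that $\Psi_\lambda\to\Psi$ *strongly* if, for all finite sums,

$$\Big\|\Psi_\lambda-\sum v_i\otimes e(j_\lambda f_i)\Big\|\longrightarrow\Big\|\Psi-\sum v_i\otimes e(\tilde f_i)\Big\| .$$

Equivalently, both the matrix elements and the norms converge. Put $U_\lambda(t)=e^{it(K+d\Gamma(\omega))/\varepsilon}e^{-itH/\varepsilon}$.

**Theorem 1.** *Assume (H1)–(H3). Then (2) has exactly one finite-energy solution $V_t$, and it is a strongly continuous family of isometries. For $u\in\mathcal V$ and $f\in\mathcal S$,*

$$U_\lambda(t)\,u\otimes e(j_\lambda f)\longrightarrow V_t\,u\otimes e(\tilde f)\qquad(\lambda\to0)$$

*strongly, uniformly for $t$ in compact subsets of $[0,\infty)$.*

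For bounded coefficients, $V_t$ is the usual unitary solution.

### A heat bath, for all times

Assume (H1), (H2) and the following.

**(T)** $E=0$, $F=0$, $\mathfrak k=\mathbb C^d$, and the components $L_j$ are symmetric. Also $A=K+\text{const}$ and $\operatorname{Tr}e^{-\beta K/2}<\infty$, where $0<\beta<\infty$. Finally $\mathfrak K=L^2(\mathbb R)\otimes\mathbb C^d$, $\omega$ is multiplication by $z$, and $g\alpha=\sqrt{J/2\pi}\otimes\alpha$, with $J(-z)=e^{-\beta z}J(z)$.

This is the Araki–Woods representation of $d$ identical Bose baths at inverse temperature $\beta$. The vector $\Omega$ represents the thermal state [DG].

Put $L_{j,\nu}=\sum_kP_{k-\nu}L_jP_k$. The Davies equation, read entrywise in an eigenbasis of $K$, is

$$\dot\sigma=\mathsf G\sigma+\sigma\mathsf G^*+\sum_{j,\nu}J(\nu)L_{j,\nu}\sigma L_{j,\nu}^*,\qquad \mathsf G=-i\sum_kP_kH_0P_k-\sum_{j,\nu}\kappa(\nu)L_{j,\nu}^*L_{j,\nu}.\tag{4}$$

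Its *minimal solution* $\mathcal T_t\sigma$ is the sum and integral of $C_\pi\sigma C_\pi^*$ over all trajectories $\pi$, where

$$C_\pi=e^{(t-t_n)\mathsf G}\sqrt{J(\nu_n)}L_{j_n,\nu_n}\cdots\sqrt{J(\nu_1)}L_{j_1,\nu_1}e^{t_1\mathsf G},\qquad 0<t_1<\dots<t_n<t .$$

It solves (4) and is a semigroup of completely positive contractions on the trace class [D3]. Call the model *irreducible* if every eigenvector of $K$ is cyclic for the operators $L_{j,\nu}$ with $J(\nu)>0$.

**Theorem 2.** *Assume (H1), (H2), (T) and irreducibility. For a density matrix $\sigma_0$ let*

$$\sigma_\lambda(t)=\operatorname{Tr}_{\Gamma(\mathfrak K)}\big[U_\lambda(t)(\sigma_0\otimes|\Omega\rangle\langle\Omega|)U_\lambda(t)^*\big].$$

*Then, with $\gamma=e^{-\beta K}/\operatorname{Tr}e^{-\beta K}$,*

$$\lim_{\lambda\to0}\ \sup_{t\ge0}\|\sigma_\lambda(t)-\mathcal T_t\sigma_0\|_1=0,\qquad \lim_{\lambda\to0}\ \limsup_{t\to\infty}\|\sigma_\lambda(t)-\gamma\|_1=0 .$$

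**Corollary (Caldeira–Leggett model).** *Let $K=-\Delta+\mathcal U(x)$ on $L^2(\mathbb R^d)$, where $\mathcal U$ is continuous and $\mathcal U\ge c|x|^2-C$ with $c>0$. Let $L_j=x_j$ and $H_0=\mu|x|^2$ with $\mu\in\mathbb R$. Then Theorems 1 and 2 hold for every bath as in (T) with $J>0$ and integrable $\rho$. This includes the Ohmic bath $J(z)=z\,e^{-|z|/z_c}/(1-e^{-\beta z})$.*

### The sharp threshold

Let $g\in C_c^\infty(\mathbb R)$ be real with $\int g=1$, and put $g^\varepsilon(x)=\varepsilon^{-1}g(x/\varepsilon)$. Let $b_\varepsilon$ be the annihilation vector on $\Gamma(L^2(\mathbb R;\mathfrak k))$ associated with $\alpha\mapsto g^\varepsilon\otimes\alpha$. For bounded $E_{ij}=E_{ji}^*$ put

$$H^\varepsilon=d\Gamma(i\partial)+b_\varepsilon^*E_{11}b_\varepsilon+b_\varepsilon^*E_{10}+E_{01}b_\varepsilon+E_{00}.$$

For $\mathfrak k=\mathbb C$ this is the Hamiltonian of [BGGN]. Here $\rho(r)=\int g(x)g(x+r)dx$ and $J=|\hat g|^2$, where $\hat g(z)=\int e^{izx}g(x)dx$. With $\sup\emptyset=0$, define

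$$M_*=1\big/\sup\{|\kappa(z)|:z\in\mathbb R,\ \hat g(z)=0\}\in(0,\infty].$$

**Theorem 3.** *(a) If $\|E_{11}\|<M_*$, then for every $\mathfrak k$ we have $e^{-itH^\varepsilon}\to e^{-it\,d\Gamma(i\partial)}V_t$ strongly, locally uniformly in $t\ge0$. With $R=(1+\frac i2E_{11})^{-1}$, the coefficients of $V_t$ are*

$$\mathsf S=(1-\tfrac i2E_{11})R,\qquad \mathsf L=-iRE_{10},\qquad \mathsf G=-iE_{00}-\tfrac12E_{01}RE_{10}.$$

*(b) If $M_*<\infty$, there is an example with $\mathfrak h=\mathbb C^3$, $\mathfrak k=\mathbb C^2$ and $\|E_{11}\|=M_*$ in which $e^{-itH^\varepsilon}$ has no limit in this sense.*

If $\hat g$ has no real zeros, then $M_*=\infty$. If $g$ is $1_{[0,1]}$ convolved with a narrow positive mollifier, then $\hat g(2\pi)=0$ and $\kappa(2\pi)$ is close to $i/2\pi$, so $M_*<\infty$.

## 3. The dynamics and the pull-through formula

The operators $H_f=K+\varepsilon F(A)+d\Gamma(\omega)$ and $\mathcal N=A+N$ commute. Put $\mathcal C=\operatorname{Dom}H_f\cap\operatorname{Dom}\mathcal N$ and $\mathcal Q=\operatorname{Dom}\mathcal N^{1/2}$. Write $H=H_f+I$. By (H2), $I$ is symmetric and $\mathcal N$-bounded. Its form

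$$\mathfrak i(\varphi,\psi)=\varepsilon\langle\varphi,H_1\psi\rangle+\langle b\varphi,Eb\psi\rangle+\lambda\langle b\varphi,L\psi\rangle+\lambda\langle L\varphi,b\psi\rangle$$

is bounded on $\mathcal Q$; for $H_1$ this follows by interpolation. The commutator bounds, together with $[N,I]=\lambda(b^*L-L^*b)$, give

$$|\operatorname{Im}\langle I\chi,A\chi\rangle|\le C\big(\varepsilon\|A^{1/2}\chi\|^2+\|b\chi\|^2\big),\qquad|\operatorname{Im}\langle I\chi,\mathcal N\chi\rangle|\le c\langle\chi,\mathcal N\chi\rangle .\tag{5}$$

These hold for finite-particle vectors in $\operatorname{Dom}A$, and hence on $\operatorname{Dom}\mathcal N$.

**Lemma 1.** *$H$ is essentially self-adjoint on $\mathcal C$, and $\|\mathcal N^{1/2}e^{-isH}\mathcal N^{-1/2}\|\le e^{c|s|}$.*

*Proof.* Let $\mu$ be real with $|\mu|>c$, and let $\varphi\perp(H+i\mu)\mathcal C$. For $\eta\in\operatorname{Dom}H_f$,
$$\langle H_f\eta,\mathcal N^{-1}\varphi\rangle=-\langle(I+i\mu)\mathcal N^{-1}\eta,\varphi\rangle,$$
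which is bounded in $\eta$. Hence $\chi=\mathcal N^{-1}\varphi\in\mathcal C$. The imaginary part of $\langle(H+i\mu)\chi,\mathcal N\chi\rangle=0$ and (5) force $\chi=0$. This proves essential self-adjointness.

For $\chi\in\mathcal C$, take the imaginary part of $\langle\mathcal N^{-1}\chi,(H+i\mu)\chi\rangle$ and apply (5) to $\mathcal N^{-1}\chi$. This gives
$$\|\mathcal N^{-1/2}(H+i\mu)\chi\|\ge(|\mu|-c)\|\mathcal N^{-1/2}\chi\|.$$
The inequality extends to $\operatorname{Dom}H$. Since $e^{-isH}=\text{s-}\lim(1+isH/n)^{-n}$, the group is bounded by $e^{c|s|}$ in the norm $\|\mathcal N^{-1/2}\cdot\|$. Now take adjoints. ∎

Let $\varphi(s),\psi(s)$ be orbits of $e^{-isH}$ in $\mathcal Q$. In the interaction picture they are locally bounded in $\mathcal Q$, and their derivatives are locally bounded in the dual $\mathcal Q'$. The product rule holds for such functions [LM]. Thus, if $O$ is a bounded operator and $O,O^*$ are also bounded on $\mathcal Q$, then $O_s=e^{-isH_f}Oe^{isH_f}$ satisfies

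$$\frac d{ds}\langle\varphi,O_s\psi\rangle=i\,\mathfrak i(\varphi,O_s\psi)-i\,\mathfrak i(O_s^*\varphi,\psi).\tag{6}$$

Take for $O$ the Weyl operator $\mathcal W(f)=e^{a^*(f)-a(f)}$, $f\in\mathfrak K$. With $\alpha=g^*e^{-is\omega}f$ we have $bO_s\psi=O_s(b\psi+\psi\otimes\alpha)$. Therefore

$$\frac d{ds}\langle\varphi,O_s\psi\rangle=i\langle Eb\varphi+\lambda L\varphi,\,O_s\psi\otimes\alpha\rangle+i\langle O_s^*\varphi\otimes\alpha,\,Eb\psi+\lambda L\psi\rangle .\tag{7}$$

Define the *local field* and the *source* by

$$y(s)=\lambda^{-1}b\psi(s),\qquad w(s)=L\psi(s)+Ey(s).$$

Integrate (7), replace $f$ by $\theta f$ with $\theta\in\mathbb C$, and apply $\partial/\partial\bar\theta$ at $\theta=0$. After renaming $f$, we obtain the pull-through formula

$$a(f)\psi(s)=e^{-isH}a(e^{is\omega}f)\psi(0)-i\lambda\int_0^se^{-irH}\langle g^*e^{ir\omega}f\,|\,w(s-r)\rangle\,dr .\tag{8}$$

The last bracket is a partial inner product in $\mathfrak k$.

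## 4. The a priori estimate

For $f\in\mathcal S$ put $h(s)=\lambda^{-1}g^*e^{-is\omega}j_\lambda f$. By (H1),

$$h(s)=\sum_\nu e^{-i\nu s}\int e^{i\nu r}\rho(r)f_\nu(\varepsilon s-\varepsilon r)\,dr=\sum_\nu e^{-i\nu s}J(\nu)f_\nu(\varepsilon s)+o(1),\tag{9}$$

uniformly in $s$. Since $\langle j_\lambda f',j_\lambda f\rangle=\sum_\nu\int\langle f'_\nu(t),e^{i\nu t/\varepsilon}h(t/\varepsilon)\rangle dt$, the Riemann–Lebesgue lemma gives $\langle j_\lambda f',j_\lambda f\rangle\to\langle\tilde f',\tilde f\rangle$.

Take $\psi(0)=u\otimes e(j_\lambda f)$ with $u\in\mathcal V$. Then (8) gives

$$y(s)=\psi(s)\otimes h(s)-i\int_0^s\rho(r)e^{-irH}w(s-r)\,dr .\tag{10}$$

If $E'$ is self-adjoint and $m_-\le E'\le m_+$, then $\mathfrak q(E'q,q)=\langle q,(E'-m_-)(E'-m_+)q\rangle\le0$. Consequently

$$\mathfrak q(E'q+\eta,q)\le C\|\eta\|(\|\eta\|+\|q\|).\tag{11}$$

**Lemma 2.** *For every $T$, the quantities*

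$$\sup_{0\le s\le T/\varepsilon}\|A^{1/2}\psi(s)\|\qquad\text{and}\qquad\varepsilon\int_0^{T/\varepsilon}(\|y\|^2+\|w\|^2)\,ds$$

*are bounded uniformly in $\lambda$.*

*Proof.* Both are finite by Lemma 1. Fix $S>0$ and put
$$p(s)=1_{[0,S]}(s)e^{isH}w(s),\qquad q(s)=-i\int_0^\infty\rho(r)p(s-r)\,dr.$$
Then $\hat q=-i\kappa\hat p$. Plancherel's theorem and (H3) give

$$\|q\|_{L^2}\le C\|p\|_{L^2},\qquad\delta\|p\|_{L^2}^2\le\int_{\mathbb R}\mathfrak q(p,q)\,ds .$$

Outside $[0,S]$ the integrand is $m_-m_+\|q\|^2\le0$. On $[0,S]$, (10) says that $e^{isH}y=\psi(0)\otimes h+q$. Hence

$$p=e^{isH}Ee^{-isH}q+\eta,\qquad\eta=e^{isH}\big(L\psi+E(\psi\otimes h)\big).$$

Now (11) gives $\|p\|_{L^2}\le C\|\eta\|_{L^2(0,S)}$. Since $h$ and $\|\psi(0)\|$ are bounded,

$$\int_0^S(\|y\|^2+\|w\|^2)\,ds\le C\int_0^S\big(1+\|A^{1/2}\psi\|^2\big)\,ds ,\tag{12}$$

with $C$ independent of $S$.

Let $A_n=A(1+A/n)^{-1}$. For $\phi\in\operatorname{Dom}\mathcal N$ and $\chi=(1+A/n)^{-1}\phi$ we have $\operatorname{Im}\langle I\phi,A_n\phi\rangle=\operatorname{Im}\langle I\chi,A\chi\rangle$. By (5) and continuity,
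$$|\operatorname{Im}\mathfrak i(\phi,A_n\phi)|\le C(\varepsilon\|A^{1/2}\phi\|^2+\|b\phi\|^2)\qquad(\phi\in\mathcal Q).$$
Apply (6) with $O=A_n$, let $n\to\infty$, and use (12):

$$\|A^{1/2}\psi(S)\|^2\le C+C\varepsilon\int_0^S\big(1+\|A^{1/2}\psi\|^2\big)\,ds .$$

Gronwall's inequality and (12) finish the proof. ∎

## 5. Proof of Theorem 1

**Lemma 3.** *The operators $R_z$ exist and are uniformly bounded. $\mathsf S$ is unitary, $\mathsf L:\mathcal V\to\mathfrak h\otimes\mathfrak m$ is bounded, and $\mathsf G_1=\mathsf G+iF(A)$ is a bounded form on $\mathcal V$. For $u\in\mathcal V$, $v\in P_k\mathcal V$ and $\zeta\in\mathfrak h\otimes\mathfrak m$,*

$$2\operatorname{Re}\langle u,\mathsf G_1u\rangle=-\|\mathsf Lu\|^2,\qquad\langle\mathsf Lv,\mathsf S\zeta\rangle=i\langle Lv,(1-i\kappa_kR_kE)M_k\zeta\rangle .\tag{13}$$

*Proof.* Apply (H3) and (11) with $q=-i\kappa_zp$ and $E'=\theta E$, $0\le\theta\le1$. This gives $\|p\|\le C\|(1+i\theta E\kappa_z)p\|$, uniformly in $z$ and $\theta$. Invertibility follows by the method of continuity.

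From the definition, $M_zM_{z'}^*=\delta_{zz'}J_z$, where $J_z=\kappa_z+\kappa_z^*$. So the sums defining the coefficients are orthogonal sums, and the stated bounds follow. It remains to compute in one block, and we drop its index.

For $p=RE\eta$ we have $p=E(\eta-i\kappa p)$. Hence $2\operatorname{Im}\langle p,\eta\rangle=\langle p,Jp\rangle$. With $\eta=M\zeta$ this says $\|\zeta-iM^*p\|=\|\zeta\|$, so $\mathsf S$ is an isometry. Replacing $E$ by $\theta E$ joins $\mathsf S$ to $1$ by a norm-continuous path of isometries. Thus $\mathsf S$ is unitary.

For $p=RLv$ we have $Lv=p+iE\kappa p$. Hence $2\operatorname{Re}\langle Lv,\kappa p\rangle=\langle p,Jp\rangle=\|\mathsf Lv\|^2$, which gives the first identity.

Finally, $E(1-i\kappa RE)=RE$ implies $(1-i\kappa^*E)(1-i\kappa RE)=1-iJRE$. Therefore $R^*M\mathsf S=(1-i\kappa RE)M$, which gives the second identity. ∎

**Step 1: uniqueness.** Let $X$ solve (3) and be locally bounded in $\mathcal V$. Then $Q_nX$ is locally Lipschitz, and $F(A)$ drops out of $\frac d{dt}\|Q_nX\|^2$. Integrate, let $n\to\infty$ by dominated convergence, and use Lemma 3. The result is

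$$\frac d{dt}\|X\|^2=\|\tilde f-\tilde f'\|^2\|X\|^2-\|\mathsf LX+\mathsf S(X\otimes\tilde f)-X\otimes\tilde f'\|^2 .$$

By Gronwall's inequality, $X$ is determined by $X(0)$.

**Step 2: test vectors.** Fix $u,f,f',T$, and let $h'$ be the function (9) associated with $f'$. Let $x(s),Y(s),W(s)$ be the partial inner products of $\psi(s),y(s),w(s)$ with $e(e^{-is\omega}j_\lambda f')$. Then $W=Lx+EY$, and

$$X_\lambda(t):=e^{itK/\varepsilon}x(t/\varepsilon)=\langle e(j_\lambda f')|U_\lambda(t)\psi(0)\rangle .$$

For $v\in\operatorname{Ran}P_kQ_n$ put $\chi(s)=e^{-iks}v\otimes e(e^{-is\omega}j_\lambda f')$. Smoothness of $f'$ gives $j_\lambda f'\in\operatorname{Dom}\omega$, so $\chi(s)\in\mathcal C$. Since $b\chi=\lambda\chi\otimes h'$,

$$(H-K-d\Gamma(\omega))\chi=\varepsilon H_0\chi+\lambda b^*\big(L\chi+E(\chi\otimes h')\big)+\varepsilon L^*(\chi\otimes h').$$

This vector has norm $O(\lambda)$, uniformly in $s$. Duhamel's formula gives

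$$\|e^{irH}\chi(s)-\chi(s-r)\|\le C\min(\lambda|r|,1).\tag{14}$$

Pairing the same vector with $\psi(s)$ gives, at $s=t/\varepsilon$,

$$\frac d{dt}\langle v,X_\lambda(t)\rangle=-ie^{iks}\big[\langle H_0v,x\rangle+\langle Lv,Y\rangle+\langle v\otimes h',W\rangle\big].\tag{15}$$

**Step 3: weak limits.** By Lemma 2, $X_\lambda$ is bounded in $\mathcal V$, and the right side of (15) is bounded in $L^2(0,T)$. Every sequence $\lambda\to0$ therefore has a subsequence along which $X_\lambda(t)\rightharpoonup X(t)$, uniformly in $t$. By a diagonal argument we may also assume that, for every $z\in\mathbb B$,

$$e^{izt/\varepsilon}Y(t/\varepsilon)\rightharpoonup Y_z,\qquad e^{izt/\varepsilon}W(t/\varepsilon)\rightharpoonup W_z\qquad\text{in }L^2(0,T;\mathfrak h\otimes\mathfrak k).$$

The Riemann–Lebesgue lemma gives $e^{izt/\varepsilon}x(t/\varepsilon)\rightharpoonup P_zX$ in $L^2(0,T;\mathcal V)$. Thus $W_z=LP_zX+EY_z$.

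Pair (10) with $\chi(s)\otimes\alpha$, use (14), and multiply by $e^{i(z-k)s}$:

$$\langle v\otimes\alpha,e^{izs}(Y-x\otimes h)(s)\rangle=-i\int_0^se^{i(z-k)r}\langle v\otimes\alpha,\rho(r)e^{iz(s-r)}W(s-r)\rangle\,dr+\text{error}.$$

By Young's inequality and Lemma 2, the $L^2(dt)$ norm of the error is at most $C\int\|\rho(r)\|\min(\lambda|r|,1)dr$, which tends to zero. In the variable $t$, the shift by $r$ becomes a shift by $\varepsilon r$. Test against a continuous function of $t$, and use dominated convergence in $r$ and (9). We obtain

$$Y_z=M_z(X\otimes\tilde f)-i\kappa_zW_z .$$

Solving the two relations gives $W_z=R_z\big(LP_zX+EM_z(X\otimes\tilde f)\big)$. The limit of (15) is

$$\frac d{dt}\langle v,X\rangle=-i\langle H_0v,P_kX\rangle-i\langle Lv,Y_k\rangle-i\sum_z\langle M_z(v\otimes\tilde f'),W_z\rangle .$$

Substituting $Y_k$ and $W_z$ and using (13) turns this into (3). The equation extends to $v\in\operatorname{Ran}Q_n$ by linearity and continuity. Also $X(0)=e^{\langle\tilde f',\tilde f\rangle}u$. By Step 1, the whole family $X_\lambda$ converges.

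Norms of finite sums of test vectors converge. So the limits, as $f'$ varies, are the matrix elements of one vector $\Psi_t$. It satisfies $\|\Psi_t\|\le\|u\otimes e(\tilde f)\|$ and, by Lemma 2, $\|A^{1/2}\Psi_t\|\le C$ on $[0,T]$.

**Step 4: no loss of norm.** The function
$$\tilde X(t)=\exp\Big(-\int_{\mathbb R\setminus[0,t]}\langle\tilde f',\tilde f\rangle\Big)X(t)$$
starts at $u$ and solves (3) with $\mathsf S-1$ replaced by $\mathsf S$. By uniqueness, it depends on $f'$ only through its restriction to $[0,t]$. Approximating $1_{[0,t]}f'$ by smooth functions that agree with $f'$ on $[0,t]$, we get

$$\Psi_t=\Phi_t\otimes e(\tilde f1_{\mathbb R\setminus[0,t]}),\qquad\Phi_t=\Gamma(1_{[0,t]})\Psi_t,\qquad\tilde X(t)=\langle e(\tilde f')|\Phi_t\rangle .$$

Identify $\Gamma(L^2(\mathbb R_+;\mathfrak m))$ with the $L^2$ space of a cylindrical Brownian motion $\mathbf B$. Then $\Phi$ is adapted. The Itô integral of an adapted square-integrable process $\zeta$ is characterized by [Mey]

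$$\Big\langle v\otimes e(\tilde f'),\int_0^t\zeta\cdot d\mathbf B\Big\rangle=\int_0^t\langle v\otimes e(\tilde f')\otimes\tilde f'(\tau),\zeta_\tau\rangle\,d\tau .$$

With $\zeta=\mathsf S(\Phi\otimes\tilde f)$, the equation for $\tilde X$ therefore says

$$Q_n\Phi_t=Q_nu+\int_0^tQ_n(\mathsf G\Phi-\mathsf L^*\zeta)\,d\tau+\int_0^tQ_n(\mathsf L\Phi+\zeta)\cdot d\mathbf B .$$

Apply Itô's formula to the squared norm, take expectations, and let $n\to\infty$ as in Step 1:

$$\frac d{dt}\|\Phi\|^2=-\|\mathsf L\Phi\|^2-2\operatorname{Re}\langle\mathsf L\Phi,\zeta\rangle+\|\mathsf L\Phi+\zeta\|^2=\|\tilde f(t)\|^2\|\Phi\|^2 .$$

Hence $\|\Psi_t\|=\|u\otimes e(\tilde f)\|=\lim\|U_\lambda(t)\psi(0)\|$. So the convergence is strong, uniformly on $[0,T]$.

Strong convergence preserves inner products. Therefore $u\otimes e(\tilde f)\mapsto\Psi_t$ extends to an isometry $V_t$. It is weakly continuous in $t$, hence strongly continuous. ∎

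## 6. Proof of Theorem 2

Let $u$ be a normalized finite linear combination of eigenvectors of $K$. Take $\sigma_0=|u\rangle\langle u|$ and $\psi(s)=e^{-isH}u\otimes\Omega$. Write $g_j=ge_j$, where $(e_j)$ is the standard basis of $\mathbb C^d$.

### An energy bound for all times

**Lemma 4.** *For small $\lambda$, $\sup_{s\ge0}\|A^{1/2}\psi(s)\|\le C$.*

*Proof.* Let $\mathcal R$ be the real span of the vectors $e^{is\omega}g_j$. Let $\mathfrak M$ be the von Neumann algebra generated by $\mathcal W(if)$, $f\in\mathcal R$. We use two standard facts [A; DG, Chapter 17].

- *Araki duality:* the commutant of $\mathfrak M$ is generated by the $\mathcal W(f)$ with $\operatorname{Re}\langle f,\mathcal R\rangle=0$.
- *The KMS property:* $\|e^{-\beta d\Gamma(\omega)/2}m\Omega\|=\|m^*\Omega\|$ for $m\in\mathfrak M$.

Since $E=0$ and the $L_j$ are symmetric, the right side of (7) is $i\lambda\sum_j(\alpha_j+\bar\alpha_j)\langle\varphi,L_jO_s\psi\rangle$. It vanishes when $\operatorname{Re}\langle f,\mathcal R\rangle=0$. Thus $e^{is\,d\Gamma(\omega)}e^{-isH}$ commutes with the commutant of $\mathfrak M$.

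Let $(u_i)$ be an orthonormal eigenbasis of $K$. The operators $m_i=\langle u_i|e^{is\,d\Gamma(\omega)}e^{-isH}|u\rangle$ are contractions in $\mathfrak M$, and $\psi(s)=e^{-is\,d\Gamma(\omega)}\sum_iu_i\otimes m_i\Omega$. With $D=K/2+d\Gamma(\omega)$, the KMS property gives

$$\|e^{-\beta D/2}\psi(s)\|^2\le\operatorname{Tr}e^{-\beta K/2}.$$

Let $\psi_n=1(\mathcal N\le n)\psi(s)$. Since $\psi(s)\in\operatorname{Dom}H$, the argument of Lemma 1 shows that $\psi_n\in\mathcal C$. Moreover

$$\langle\psi_n,H_f\psi_n\rangle=\langle\psi_n,H\psi\rangle-\mathfrak i(\psi_n,\psi)\longrightarrow\langle\psi(0),H\psi(0)\rangle-\mathfrak i(\psi,\psi).$$

The inequality $x+e^{-x}\ge0$ gives $K/2\le H_f+\beta^{-1}e^{-\beta D}$. Evaluate this in $\psi_n$ and let $n\to\infty$:

$$\tfrac12\|A^{1/2}\psi(s)\|^2\le C+C\varepsilon\big(\|A^{1/2}\psi(s)\|^2+\|y(s)\|^2\big).$$

Here $h=0$ and $w=L\psi$, so (10) gives $\|y(s)\|\le C\sup_{0\le r\le s}\|A^{1/2}\psi(r)\|$. This supremum is finite by Lemma 1. For small $\varepsilon$ it can be absorbed on the left. ∎

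### The master equation at arbitrarily late times

By Lemma 4, all $\sigma_\lambda(t)$ lie in one set $\mathcal P$ of the form $\{\sigma\ge0:\operatorname{Tr}\sigma=1,\ \operatorname{Tr}A\sigma\le C\}$. This set is compact in trace norm.

**Lemma 5.** *Let $\lambda\to0$, with $t_\lambda=0$ or $t_\lambda\to\infty$. Along a subsequence, $\sigma_\lambda(t_\lambda+\cdot)$ converges locally uniformly in trace norm to a $\mathcal P$-valued solution of (4). It is defined on $[0,\infty)$ in the first case and on $\mathbb R$ in the second.*

*Proof.* By (8) and Lemma 4,

$$\|a(e^{ir\omega}g_j)\psi(s)\|\le C\lambda\qquad(r\in\mathbb R,\ s\ge0).$$

Let $v$ be an eigenvector of $K$ and let $\phi\in\operatorname{Dom}N^{1/2}$. Duhamel's formula and the identity $\|a^*(f)\phi\|^2=\|a(f)\phi\|^2+\|f\|^2\|\phi\|^2$ give, for $r\ge0$,

$$\|(e^{irH}-e^{irH_f})\,v\otimes\phi\|\le C_v\lambda\int_0^r\Big(\|\phi\|+\sum_j\|a(e^{-ir'\omega}g_j)\phi\|\Big)dr' .$$

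Take $\phi=\langle v'|\psi(s)\rangle$. For fixed $r$ we get

$$\sup_{s\ge0}\|(e^{irH}-e^{irH_f})Z\psi(s)\|\to0\tag{16}$$

when $Z=|v\rangle\langle v'|$. By norm approximation, (16) holds for all compact $Z$. It also holds for $Z=1$, since $\|(1-Q_n)\psi(s)\|\le Cn^{-1/2}$.

Put $\tilde L=\int_0^\infty\rho(r)e^{-irK}Le^{irK}dr$, so that $\tilde L_j=\sum_\nu\kappa(\nu)L_{j,\nu}$. We claim that for compact $Z:\mathfrak h\to\mathfrak h\otimes\mathbb C^d$,

$$\sup_{s\ge1/\lambda}|\langle Z\psi(s),\,y(s)+i\tilde L\psi(s)\rangle|\to0 .\tag{17}$$

Since $y$ and $\tilde L\psi$ are uniformly bounded, we may assume $Z=Q_nZ$. By (10),

$$\langle Z\psi(s),y(s)\rangle=-i\int_0^s\rho(r)\langle e^{irH}Z\psi(s),Le^{irH}\psi(s)\rangle\,dr .$$

The vector $Le^{irH}\psi(s)=L\psi(s-r)$ is uniformly bounded. So (16) lets us replace the first $e^{irH}$ by $e^{irH_f}$. We may then replace $L$ by the bounded operator $Q_nL$, and use (16) on the second $e^{irH}$. Dominated convergence proves (17).

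Let $O=|v\rangle\langle v'|$ with eigenvectors $v,v'$, and write $[K,O]=\nu O$. By (6),

$$\frac d{dt}\operatorname{Tr}\sigma_\lambda(t)O=ie^{-i\nu t/\varepsilon}\big(\langle\psi,[H_0,O]\psi\rangle+\langle y,[L,O]\psi\rangle-\langle[L,O^*]\psi,y\rangle\big).$$

The commutators are bounded and of finite rank. Hence the derivative is uniformly bounded, and Arzelà–Ascoli gives a convergent subsequence. By (17), uniformly for $t\ge\lambda$, the derivative equals $e^{-i\nu t/\varepsilon}\langle\psi,\mathcal D\psi\rangle+o(1)$, where

$$\mathcal D=i[H_0,O]-\tilde L^*[L,O]-[L,O^*]^*\tilde L .$$

The operator $A^{-1/2}\mathcal DA^{-1/2}$ is compact. So $\mathcal D$ may be replaced by $Q_n\mathcal DQ_n$ with a uniformly small error. By the Riemann–Lebesgue lemma, the only part that survives integration in $t$ is

$$\sum_kP_{k+\nu}\mathcal DP_k=\mathsf G^*O+O\mathsf G+\sum_{j,\nu'}J(\nu')L_{j,\nu'}^*OL_{j,\nu'} .$$

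This is (4). ∎

**Lemma 6.** *Let $\sigma(t)$, $t\ge0$, be density matrices solving (4), with $\operatorname{Tr}A\sigma(t)$ bounded. Then $\sigma(t)=\mathcal T_t\sigma(0)$.*

*Proof.* Write (4) by variation of constants in each finite-dimensional block, and iterate. All remainders are positive, so $\sigma(t)\ge\mathcal T_t\sigma(0)$. The total jump rate of $\mathcal T_t\sigma(0)$ is therefore at most $C\operatorname{Tr}A\sigma(t)$. So its diagonal equations can be summed, and gain and loss cancel. Thus it has trace one and equals $\sigma(t)$. ∎

Lemmas 5 and 6 show that $\sigma_\lambda(t)\to\mathcal T_t\sigma_0$ locally uniformly. By density, $\mathcal T_t$ preserves the trace.

### Relaxation

**Lemma 7.** *$\mathcal T_t\sigma\to\gamma$ as $t\to\infty$, for every density matrix $\sigma$.*

*Proof.* We have $L_{j,\nu}\gamma=e^{-\beta\nu}\gamma L_{j,\nu}$, $L_{j,\nu}^*=L_{j,-\nu}$ and $J(-\nu)=e^{-\beta\nu}J(\nu)$. So $\gamma$ is a stationary solution of (4), and Lemma 6 gives $\mathcal T_t\gamma=\gamma$. The trajectory formula shows that $\mathcal T_t$ preserves each sector
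$$\mathcal E_\nu=\Big\{Z\text{ of trace class}:Z=\sum_kP_{k+\nu}ZP_k\Big\}.$$

*The sector $\nu=0$.* By density we may assume $\sigma\le C\gamma$. Then $\mathcal T_t\sigma\le C\gamma$, so the orbit is precompact. Let $Z$ be a limit point of $\mathcal T_t\sigma-\gamma$ as $t\to\infty$. Since $\|\mathcal T_t\sigma-\gamma\|_1$ is non-increasing, $\|\mathcal T_tZ\|_1=\|Z\|_1$ for all $t$.

Suppose $Z\ne0$. It is traceless, so its positive and negative parts $Z_\pm$ are both nonzero. Equality of the norms forces $\mathcal T_tZ_+$ and $\mathcal T_tZ_-$ to have orthogonal supports. Choose common eigenvectors $v_\pm$ of $K$ and $Z$ in the supports of $Z_\pm$. By continuity in the jump times, $\langle e^{t\mathsf G}v_+,C_\pi v_-\rangle=0$ for every trajectory. Letting $t\to0$ shows that $v_+$ is orthogonal to every product of jump operators applied to $v_-$. This contradicts irreducibility, so $Z=0$.

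*The sectors $\nu\ne0$.* By taking adjoints we may assume $\nu>0$. Let $P$ project onto the lowest eigenspace of $K$. Then $P\mathcal E_\nu=0$. For unit eigenvectors with $|v\rangle\langle v'|\in\mathcal E_\nu$, Cauchy–Schwarz in the trajectory formula and the previous case give

$$\|\mathcal T_t(|v\rangle\langle v'|)\|_1\le\big(\operatorname{Tr}(1-P)\mathcal T_t(|v\rangle\langle v|)\big)^{1/2}\longrightarrow\theta:=(1-\operatorname{Tr}P\gamma)^{1/2}<1 .$$

A blockwise singular value decomposition now gives $\ell(Z):=\lim_t\|\mathcal T_tZ\|_1\le\theta\|Z\|_1$ on $\mathcal E_\nu$. Apply this to $\mathcal T_\tau Z$ and let $\tau\to\infty$. We get $\ell(Z)\le\theta\ell(Z)$, so $\ell(Z)=0$.

The sectors span a dense subspace of the trace class, which completes the proof. ∎

**End of the proof of Theorem 2.** If the convergence were not uniform in time, it would fail along some sequence $t_\lambda\to\infty$. Let $\sigma(t)$, $t\in\mathbb R$, be a limit given by Lemma 5. By Lemma 6, $\sigma(0)=\mathcal T_t\sigma(-t)$ for every $t>0$.

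Since the $\mathcal T_t$ are contractions, the convergence in Lemma 7 is uniform on the compact set $\mathcal P$. Hence $\sigma(0)=\gamma$. But also $\mathcal T_{t_\lambda}\sigma_0\to\gamma$, which is a contradiction.

General $\sigma_0$ follow by convexity, density and contractivity. The second assertion follows from the first and Lemma 7. ∎

**Proof of the Corollary.** Choose the constant so that $A\ge-\Delta+c|x|^2+1$. The space $C_c^\infty$ is a core for $A$ [RS, Theorem X.28]. The operators $x_j$ and $[A,x_j]=-2\partial_j$ are $A^{1/2}$-bounded. The form $[A,|x|^2]=-4x\cdot\nabla-2d$ is bounded on $\mathcal V$. Integration by parts gives
$$\operatorname{Re}\langle Au,|x|^2u\rangle\ge c\||x|^2u\|^2-d\|u\|^2,$$
so $|x|^2$ is $A$-bounded. This proves (H2). Comparison with the harmonic oscillator gives $\operatorname{Tr}e^{-\beta K/2}<\infty$.

For irreducibility, let $P$ project onto the cyclic subspace of an eigenvector. This subspace is spanned by eigenvectors, so $P$ commutes with $K$. Since $J>0$ and $x_j=\sum_\nu L_{j,\nu}$ on eigenvectors, $P$ commutes with $x_j$ on their span, which is a core for $x_j$. Hence $P$ is multiplication by an indicator function. The ground state of $K$ is simple and strictly positive [RS, Theorem XIII.47], so $P=1$.

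The Ohmic $J$ is positive and lies in $L^1\cap H^1$. Its Fourier transform is therefore integrable. ∎

## 7. Proof of Theorem 3

Take $\mathfrak K=L^2(\mathbb R;\mathfrak k)$, $\omega=i\partial$, $K=0$, $A=1$, $\mathbb B=\{0\}$ and $(E,L,H_0)=(E_{11},E_{10},E_{00})$. The dilation $(D_\lambda\phi)(x)=\lambda^{-1}\phi(x/\varepsilon)$ is unitary, and

$$H^\varepsilon=\varepsilon^{-1}\Gamma(D_\lambda)H\Gamma(D_\lambda)^*,\qquad D_\lambda j_\lambda f=g^\varepsilon*f\to f .$$

**(a)** Condition (1) holds with $m_\pm=\pm\|E_{11}\|$. After dilation, the convergence in Theorem 1 is norm convergence on a total set of vectors. It extends to all vectors by uniform boundedness. The coefficients follow from $J(0)=1$ and $\kappa(0)=\frac12$.

**(b)** Since $\kappa$ is continuous and vanishes at infinity, there is $z_0\ne0$ with $\hat g(z_0)=0$ and $|\kappa_0|=1/M_*$, where $\kappa_0=\kappa(z_0)$. As $J(z_0)=0$, the number $\kappa_0$ is purely imaginary. So $1+ie\kappa_0=0$ for a real $e$ with $|e|=M_*$.

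The function $\phi(x)=\int_0^\infty e^{iz_0s}g(x+s)ds$ has compact support, because $\hat g(z_0)=0$. It satisfies $(\omega-z_0)\phi=-ig$ and $\langle g,\phi\rangle=\kappa_0$. Therefore

$$(\omega+e|g\rangle\langle g|)\phi=z_0\phi,\qquad(\omega-e|g\rangle\langle g|)\bar\phi=-z_0\bar\phi .$$

These two bound states have total energy zero, so the system can emit them as a pair. Take

$$E=1\otimes\operatorname{diag}(e,-e),\qquad L_1=|1\rangle\langle2|,\qquad L_2=|0\rangle\langle1|,\qquad H_0=0 .$$

Put $\xi=|2\rangle\otimes\Omega$ and

$$\Phi_0=|0\rangle\otimes a_1^*(\phi)a_2^*(\bar\phi)\Omega,\qquad\Phi_1=|1\rangle\otimes a_1^*(\phi)\Omega,\qquad\Phi_2=|0\rangle\otimes a_1^*(\phi)a_2^*(g)\Omega .$$

Direct computation gives $H\Phi_0=\lambda\bar\kappa_0\Phi_1$ and $H\Phi_1=z_0\Phi_1+\lambda\kappa_0\xi+\lambda\Phi_2$. Hence
$$H(z_0\Phi_0-\lambda\bar\kappa_0\Phi_1)=-\varepsilon(|\kappa_0|^2\xi+\bar\kappa_0\Phi_2).$$
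For $\psi_t=e^{-itH/\varepsilon}\xi$ this yields

$$\langle z_0\Phi_0-\lambda\bar\kappa_0\Phi_1,\psi_t\rangle=i\int_0^t\big(|\kappa_0|^2\langle\xi,\psi_\tau\rangle+\kappa_0\langle\Phi_2,\psi_\tau\rangle\big)\,d\tau .\tag{18}$$

Suppose that $e^{-itH^\varepsilon}\xi=\Gamma(D_\lambda)\psi_t$ converged in norm, locally uniformly, to some $\Psi_t$. Then $\Psi$ would be continuous, with $\Psi_0=\xi$.

Each $\Gamma(D_\lambda)\Phi_i$ tends weakly to zero, so $\langle\Phi_i,\psi_t\rangle\to0$. Equation (18) would then give $\int_0^t\langle\xi,\Psi_\tau\rangle d\tau=0$ for all $t$. This contradicts $\langle\xi,\Psi_0\rangle=1$. ∎
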